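# Higher secant varieties of osculating varieties to Veroneseans, by elementary counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $O_{k,n,d}$ be the $k$-th osculating variety of the $d$-uple embedding of $\mathbb P^n$. We give short proofs of the results of Bernardi, Catalisano, Gimigliano and Idà on its higher secant varieties. The case $d=k+1$, which rested on the Hochster–Laksov theorem, follows from a count of pairs of linear spaces. The other results for at most $n+1$ summands follow from a count of monomials, which often gives the exact defect and corrects two of the original bounds.

## 0. Introduction.

Fix integers $d>k\ge0$. Which forms of degree $d$ in $n+1$ variables are sums
$$L_1^{d-k}F_1+\dots+L_s^{d-k}F_s,\qquad \deg L_i=1,\quad \deg F_i=k\,?$$
For $k=0$ the dimension of this family is given by the Alexander–Hirschowitz theorem [AH]. For larger $k$ the question belongs to the old search for canonical forms [W]. Geometrically, it asks for the dimension of a higher secant variety $O^s_{k,n,d}$ of an osculating variety to a Veronesean.

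Bernardi, Catalisano, Gimigliano and Idà studied this in [BCGI]. They single out no theorem: their result is a reduction to the postulation of certain 0-dimensional schemes, followed by a list of solved cases. Its deepest entry is the complete answer for $d=k+1$. We prove both the reduction and the list. Our numbers 3.1–3.8 match those of the arXiv version of [BCGI], to which all our comments refer.

The main simplification concerns $d=k+1$. There [BCGI] invokes, through [MMR], the theorem of Hochster and Laksov [HL] on linear syzygies of generic forms. Its proof stratifies a space of matrices with a truncated row by two ranks (see [BDL, §2] for a recent account). One can instead use Fano schemes, following Debarre and Manivel [DM, §2], who compute the differential of an incidence projection and bound the locus where it degenerates. Our proof needs no syzygies and no differential, only fibre dimensions and the convexity of one polynomial. In addition, we obtain the reduction by writing down an ideal (2.3), and one monomial lemma (2.6) replaces the separate searches for relations among tangent spaces.

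Some statements of [BCGI] are false as printed. Propositions 3.4 and 3.5 tacitly require $k\ge2$. The defectivity asserted in 3.6–3.8 is correct, but two of the lower bounds for the defect are sometimes too large. We give counterexamples and corrected values, and show in 3.9 that no valid case of these bounds is lost.

## 1. Preliminaries.

**1.1. Notation.**

**i)** $K$ is algebraically closed of characteristic 0, and $R=K[x_0,\dots,x_n]$. We put $r_j=\dim R_j$, so $r_j=\binom{n+j}{n}$ for $j\ge0$ and $r_j=0$ for $j<0$.

**ii)** $\mathbb P^N=\mathbb P(R_d)$ and $\beta=d-k\ge1$.

**iii)** The fat point $mP$ is defined by the $m$-th power of the ideal of $P$.

**1.2. Two standard facts.** The proofs rely on the following.

**a)** For a dominant morphism $V\to V'$ of irreducible varieties, every nonempty fibre has dimension at least $\dim V-\dim V'$, with equality for the generic fibre.

**b)** The closure of the image of a polynomial map between affine spaces has dimension equal to the maximal rank of the differential. This rank is attained generically. For secant varieties, this is Terracini's Lemma [Te].

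## 2. Osculating varieties, and tangent spaces to their secant varieties.

**2.1. Notation.** The $k$-th osculating space to the Veronesean at $L^d$ is $\mathbb P(L^\beta R_k)$, and $O_{k,n,d}$ is the union of these spaces. The affine cone over $O^s_{k,n,d}$ is therefore the closure of the image of
$$(L_i,F_i)_{0\le i<s}\longmapsto \sum_i L_i^\beta F_i .$$
The image of the differential of this map is
$$W=\sum_i W(L_i,F_i),\qquad W(L,F)=L^\beta R_k+L^{\beta-1}FR_1 .$$
By 1.2 b), the number $w:=\dim O^s_{k,n,d}+1$ is the maximum of $\dim W$.

If $L=x_0$ and $\bar F=F(0,x_1,\dots,x_n)\neq0$, then
$$W(L,F)=x_0^\beta R_k\ \oplus\ x_0^{\beta-1}\bar F\langle x_1,\dots,x_n\rangle. \tag{1}$$
Hence $\dim O_{k,n,d}=r_k+n-1$. Put $\ell=s(r_k+n)$. The expected dimension of $O^s_{k,n,d}$ is $\min\{\ell,r_d\}-1$, and its *defect* is
$$\delta=\min\{\ell,r_d\}-w.$$
The variety is *defective* if $\delta>0$.

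**2.2. Question Q(k,n,d)** ([BCGI]). *Given $n\ge2$ and $d\ge k+1$, for which $s\ge2$ is $O^s_{k,n,d}$ defective?*

We first translate this by apolarity, as in [EI], [CGG] and [BCGI]. Let $x_i$ act on $K[y_0,\dots,y_n]$ as $\partial/\partial y_i$. In degree $d$ this is a perfect pairing, compatible with linear changes of coordinates. A nonzero $L\in R_1$ defines a point $P$ of $\mathbb P^n=\operatorname{Proj}K[y_0,\dots,y_n]$.

**2.3. Lemma.** *If $L$ does not divide $F\in R_k$, there is a scheme $Z=Z(L,F)$ of length $r_k+n$, independent of $d$, such that*
$$(k+1)P\subset Z\subset(k+2)P,\qquad W(L,F)^\perp=(I_Z)_d\quad\text{for all } d\ge k+1 .$$

**Proof.** Take $L=x_0$, and write a form of degree $d$ as $g=\sum_j y_0^{d-j}g_j$ with $g_j\in K[y_1,\dots,y_n]_j$. By (1), $g$ is orthogonal to $W(L,F)$ exactly when
$$g_0=\dots=g_k=0,\qquad (x_i\bar F)(g_{k+1})=0\quad(1\le i\le n).$$
These $r_k+n$ independent linear conditions do not involve $d$. In $K[y_1,\dots,y_n]$ they define a subspace between $\mathfrak m^{k+2}$ and $\mathfrak m^{k+1}$, where $\mathfrak m=(y_1,\dots,y_n)$. Every such subspace is an ideal, and we let $Z$ be its scheme. ∎

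This ideal is generated in degrees at most $k+2$. So for $d\ge k+2$ the forms in $W(L,F)^\perp$ cut out $Z$, which is thus the scheme of [BCGI, 2.5–2.8].

**2.4. Corollary.** *Let $Y$ be the union of the schemes $Z(L_i,F_i)$ for $s$ generic pairs. Then*
$$\dim O^s_{k,n,d}=N-h^0(\mathcal I_Y(d)),\qquad \delta=\min\{h^0(\mathcal I_Y(d)),\,h^1(\mathcal I_Y(d))\}.$$

**Proof.** We have $(I_Y)_d=W^\perp$, and $Y$ has length $\ell$. Hence $h^0=r_d-w$ and $h^1=\ell-w$. ∎

**2.5. Remark.** For $s\le n+1$ we may compute $w$ with $L_i=x_i$. Put $J=(x_0^\beta,\dots,x_{s-1}^\beta)$. Then
$$W=J_d+\langle x_i^{\beta-1}F_ix_j:\ i<s,\ j\ne i\rangle,$$
so that
$$\dim J_d\le w\le\dim J_d+sn. \tag{2}$$
Inclusion–exclusion on monomials gives
$$\rho:=sr_k-\dim J_d=\sum_{h=2}^s(-1)^h\binom sh r_{d-h\beta}. \tag{3}$$
For $s\ge2$ we have $\rho>0$ exactly when two of the spaces $x_i^\beta R_k$ share a monomial. This means $d\ge2\beta$, that is, $d\le2k$.

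**2.6. Lemma.** *We have $w=\dim J_d+sn=\ell-\rho$ in each of these cases:*

*a) $s\le n$ and $\beta\ge3$;*

*b) $s=n+1$ and $n(\beta-2)>k$.*

**Proof.** Suppose that each $F_i$ is a monomial not involving $x_i$, and that the monomials $U_i=x_i^{\beta-2}F_i$ are distinct and have exponent at most $\beta-2$ in each of $x_0,\dots,x_{s-1}$. Then the $sn$ monomials $U_ix_ix_j$, with $j\ne i$, lie in $W$ and outside $J$.

They are also distinct. In $U_ix_ix_j$ the variable $x_i$ has exponent $\beta-1$, and among the other variables $x_0,\dots,x_{s-1}$ only $x_j$ can have this exponent. So $U_ix_ix_j=U_{i'}x_{i'}x_{j'}$ with $i\neq i'$ would force $j=i'$ and $j'=i$, hence $U_i=U_{i'}$. By (2), it remains to find such $U_i$.

In case a), take $U_i=x_i^{\beta-2}x_n^k$.

In case b), we have $\beta-2\le d-2<(n+1)(\beta-2)$. So there is a nonconstant sequence of integers $\beta-2=a_0\ge\dots\ge a_n\ge0$ with sum $d-2$. Take $U_i=\prod_j x_{i+j}^{a_j}$, with indices modulo $n+1$. These cyclic shifts are distinct, because the cyclic sequence has exactly one ascent, from $a_n$ to $a_0$. ∎

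## 3. The results, and a remark on a conjecture.

We begin with the cases that [BCGI] records as already known.

**Q(k,1,d).** A finite subscheme of $\mathbb P^1$ has $h^0\cdot h^1=0$ in every degree, so $\delta=0$ by 2.4.

**Q(1,n,d).** The defective cases were conjectured in [CGG]. After progress in [B] and [BCGI2], Abo and Vannieuwenhoven [AV] completed the proof.

**Q(2,2,d).** By [BF], only $(s,d)=(2,4)$ is defective.

These results are not used below. From now on $n\ge2$ and $s\ge2$, as in 2.2. The argument for 3.1, and the use of a rational normal curve in 3.2, are those of [BCGI].

**3.1. Lemma.** *Let $X$ and $T$ be the unions of the $(k+1)$-fat points and of the $(k+2)$-fat points on the support of $Y$. If $h^1(\mathcal I_T(d))=0$ or $h^0(\mathcal I_X(d))=0$, then $\delta=0$. In all cases,*
$$\delta\ge h^1(\mathcal I_X(d))-\max\{0,\ell-r_d\},\qquad \delta\ge h^0(\mathcal I_T(d))-\max\{0,r_d-\ell\}.$$

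**Proof.** Along the chain $X\subset Y\subset T$, the number $h^0$ cannot increase and $h^1$ cannot decrease. Apply 2.4, noting that $h^0-h^1=r_d-\ell$ for $Y$. ∎

**3.2. Lemma.** *Let $j\in\{1,2\}$. If $s\ge n+j$ and $nd<(n+j)(k+1)$, then $O^s_{k,n,d}=\mathbb P^N$.*

**Proof.** We may assume $s=n+j$. For $j=1$ the hypothesis reads $d>(n+1)(\beta-1)$, so $J_d=R_d$.

For $j=2$, let $g\in(I_Y)_d$. A rational normal curve passes through the $n+2$ points of the support and a further generic point. On this curve $g$ has degree $nd$ and at least $(n+2)(k+1)$ zeros, counted with multiplicity. So $g$ vanishes on the curve, hence at a generic point, and $g=0$. ∎

**Q(k,2,k+2).**

**3.3. Corollary.** *For $k\ge1$, the variety $O^s_{k,2,k+2}$ is defective if $s=2$, and equals $\mathbb P^N$ if $s\ge3$.*

**Proof.** For $s=2$ we have $\ell-r_d=\binom k2\ge0$, but $W\subset(x_0,x_1)$. For $s=3$, the only monomial of degree at least 3 outside $J$ is $x_0x_1x_2$. It matters only for $k=1$, and then it lies in $W$ for $F_0=x_1$. ∎

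**Q(k,n,k+1).** This is the central case.

**3.4. Proposition.** *Let $d=k+1\ge3$. For $s\le n$, the codimension of $O^s_{k,n,d}$ in $\mathbb P^N$ is*
$$\max\Big\{0,\ \binom{n-s+d}{d}-s(n-s+1)\Big\}. \tag{4}$$
*In particular:*

*A) if $s\le n-1$ and $\ell\le r_d$, the variety is defective, with*
$$\delta=s^2-s+\sum_{h=2}^s(-1)^h\binom sh r_{k+1-h};$$

*B) if $s\le n-1$ and $\ell\ge r_d$, it is defective with $\delta=\binom{n-s+d}{d}-s(n-s+1)$ when $s<\frac1d\binom{n-s+d}{d-1}$, and it equals $\mathbb P^N$ otherwise;*

*C) if $s\ge n$, it equals $\mathbb P^N$.*

**Proof.** Put $m=n+1-s$. The number of monomials of degree $d$ in $t$ variables is
$$b(t)=t\,p(t),\qquad p(t)=\frac{(t+1)\cdots(t+d-1)}{d!}.$$
The polynomial $p$ is convex for $t\geq0$, and $p(2)-p(1)=(d-1)/2\ge1$. Hence $p(m)-p(t)\ge m-t$ for integers $1\le t\le m$. Therefore, for $0\le t\le m$,
$$b(m)-b(t)=(m-t)\,p(m)+t\,\big(p(m)-p(t)\big)\ \ge\ (m-t)\big(p(m)+t\big). \tag{5}$$

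A form is a sum of $s$ products $L_iF_i$ exactly when it vanishes on an $m$-dimensional subspace $\Lambda\subset K^{n+1}$. So the cone over $O^s_{k,n,d}$ is the projection to $R_d$ of
$$\Gamma=\{(\Lambda,f):\ \dim\Lambda=m,\ f|_\Lambda=0\}.$$
This is a vector bundle of rank $r_d-b(m)$ over a Grassmannian of dimension $sm$. If $\kappa$ is the dimension of the generic fibre of $\Gamma$ over its image, then
$$r_d-w=b(m)-sm+\kappa. \tag{6}$$

Fix one subspace $\Lambda_0$, and let $V\subset R_d$ be the space of forms vanishing on it. We estimate the dimension of $\Gamma_0=\{(\Lambda,f)\in\Gamma: f\in V\}$ in two ways.

*Choosing $f$ first.* Every fibre over $V$ contains $\Lambda_0$, so it has dimension at least $\kappa$ by 1.2 a). Thus $\dim\Gamma_0\ge\dim V+\kappa$.

*Choosing $\Lambda$ first.* The subspaces with $\dim(\Lambda\cap\Lambda_0)=t$ depend on at most $t(m-t)+(m-t)s$ parameters: choose the intersection, and then $\Lambda$ modulo the intersection. In suitable coordinates $\Lambda$ and $\Lambda_0$ are both coordinate subspaces. Counting monomials then shows that vanishing on $\Lambda$ imposes exactly $b(m)-b(t)$ conditions on $V$.

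Comparing the two estimates and using (5), we obtain, for some $0\le t\le m$,
$$\kappa\ \le\ (m-t)(s+t)-\big(b(m)-b(t)\big)\ \le\ (m-t)\big(s-p(m)\big)\ \le\ \max\{0,\ sm-b(m)\}.$$
By (6), $r_d-w\le\max\{b(m)-sm,\,0\}$. The opposite inequality holds because $\kappa\ge0$ and $w\le r_d$. This proves (4).

B) follows because $p(m)=\frac1d\binom{n-s+d}{d-1}$, and C) follows from the case $m=1$. In A), with $J=(x_0,\dots,x_{s-1})$, we have
$$b(m)=r_d-\dim J_d\ge r_d-sr_k\ge sn\ge sm.$$
So $w=\dim J_d+sm$ and $\delta=\ell-w=\rho+s(s-1)$. Now apply (3). ∎

Sorting pairs of linear spaces by their intersection is a familiar device for proving uniqueness, and inequalities like (5) also underlie [HL] and [DM]. Here the count of pairs gives existence as well. The Hochster–Laksov theorem in characteristic 0 is then a consequence of (4), obtained by reducing $W$ modulo $J$.

The case $d=1$ is trivial. For $d=2$ the variety consists of the quadrics of rank at most $2s$. It has codimension $\binom{n+2-2s}{2}$ if $2s\le n$, and is $\mathbb P^N$ otherwise. So C) still holds, but A) fails for $(n,s)=(6,2)$ and B) fails for $(n,s)=(4,2)$.

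We turn to the remaining results for $s\le n+1$.

**3.5. Proposition.** *If $s\le n+1$, $d\ge2k+1$ and $(k,d)\ne(0,2),(1,3)$, then $O^s_{k,n,d}$ is not defective.*

**Proof.** Apart from the trivial case $d=1$, we have $\beta\ge\max\{3,k+1\}$ and $\rho=0$. Lemma 2.6 gives $w=\ell$, unless $s=n+1$ and $n(\beta-2)\le k$. These conditions force $(k,n,d,s)=(2,2,5,3)$. In that case the quintic monomials outside $J$ are the three products $x_0x_1x_2\cdot x_ix_j$ with $i\ne j$, and $F_i=x_0x_1x_2/x_i$ gives $W=R_5$. ∎

Both excluded pairs are defective for $n=s=2$: the first gives the singular conics, and the second falls under 3.3. The argument in [BCGI] uses forms of degree $k-2$ and does not apply to them. They are classified in [AH] and [AV], and we do not reprove those classifications.

**3.6. Proposition.** *If $s\le n$ and $k+2\le d\le2k$, then $O^s_{k,n,d}$ is defective. More precisely:*

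*A) if $\ell\ge r_d$, then $\delta\ge\binom{n-s+d}{d}$;*

*B) if $\ell\le r_d$, then $\delta\ge\rho>0$, and $\delta=\rho$ when $d\ge k+3$.*

**Proof.** A) Since $\beta\ge2$, we have $W\subset(x_0,\dots,x_{s-1})$.

B) By (2), $\delta=\ell-w\ge\rho$, and $\rho>0$ by 2.5. The equality is Lemma 2.6 a). ∎

**3.7. Proposition.** *If $s=n+1$, $k+2\le d\le2k$ and $\ell\le r_d$, then $\delta\ge\rho>0$, and $\delta=\rho$ when $n(d-k-2)>k$.*

**Proof.** Argue as in 3.6 B), using Lemma 2.6 b). ∎

Let $q(a)=\sum_h(-1)^h\binom{n+1}{h}r_{d-ha}$ be the number of monomials of degree $d$ with all exponents less than $a$.

**3.8. Proposition.** *If $s=n+1$, $n(d-k-2)\ge k+2$ and $\ell\ge r_d$, then $O^s_{k,n,d}$ is defective, with*
$$\delta=q(\beta)-n(n+1)\ \ge\ q(\beta-1)>0 .$$

**Proof.** The equality is Lemma 2.6 b). The inclusion $W\subset(x_0^{\beta-1},\dots,x_n^{\beta-1})$ gives $\delta\ge q(\beta-1)$. This is positive because the hypothesis says $d\le(n+1)(\beta-2)$. ∎

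The proofs are now complete. The last two remarks compare the statements with those of [BCGI].

**3.9. Remark (the printed bounds).**

**i)** In 3.8 the printed bound is $\delta\ge r_\sigma$, where $\sigma=(n+1)(\beta-2)-d$. Replacing each exponent $e$ by $\beta-2-e$ shows that $r_\sigma=q(\beta-1)$ when $\sigma\le\beta-2$, so the bound holds in that range.

It fails in general. The triple $(k,n,d)=(13,32,16)$ satisfies all the hypotheses, since $r_{16}/r_{13}<31$, and the bound would give $\delta\ge r_{17}>N$. Proposition 3.8 gives the exact defect in every case.

**ii)** In 3.6 B) and 3.7 the printed bound is $\delta\ge\rho':=\binom s2r_{2k-d}$. By (3), $\rho'=\rho$ if $s=2$ or $d<3\beta$, so we have proved it in those cases. *In all other cases it is false.* For example, $(k,n,d,s)=(6,4,9,3)$ has $\ell=642<715=r_d$ and $\delta=104$, whereas $\rho'=105$.

To prove the general claim, let $s\ge3$, $k\ge2\beta$ and $\ell\le r_d$. A monomial of degree $d$ divisible by exactly $\nu\ge1$ generators of $J$ contributes $\nu-1$ to $\rho$ and $\binom\nu2$ to $\rho'$. Each triple of generators gives a monomial with $\nu=3$, so $\rho'\ge\rho+\binom s3$. It suffices to show $\delta<\rho+\binom s3$.

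- *Case $\beta\ge3$.* Lemma 2.6 gives $\delta=\rho$, unless $s=n+1$ and $k\ge n(\beta-2)$. In that event $\frac{\beta}{k+i}\le\min\{\frac12,\frac3{n+i}\}$ for $1\le i\le n$, so
$$\frac{r_d}{r_k}=\prod_{i=1}^n\Big(1+\frac\beta{k+i}\Big)\le\min\Big\{\Big(\frac32\Big)^n,\ \frac{2(2n+1)(2n+3)}{(n+2)(n+3)}\Big\}<n+1.$$
(Use the first term for $n\le3$ and the second for $n\ge4$.) This contradicts $\ell\le r_d$.

- *Case $\beta=2$, $s\le n-1$.* Take the pairwise nonproportional forms $F_i=(x_{n-1}+ix_n)^k$. Comparing coefficients as polynomials in $x_0,\dots,x_{s-1}$ shows that the $sn$ forms $x_iF_ix_j$, $j\ne i$, are independent modulo $J$. So $\delta=\rho$.

- *Case $\beta=2$, $s\ge n$.* Since $k\ge4$, we have $n<r_d/r_k\le(n+5)(n+6)/30$, which forces $n\ge18$. Then (2) gives $\delta\le\rho+sn<\rho+\binom s3$.

**3.10. Remark (the conjecture).** Conjecture 3.9 of [BCGI] predicts that $\delta>0$ only when one of the two lower bounds in Lemma 3.1 is positive. For $n=2$ this is proved in [BCGI2], which works with $d\ge k+2$.

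The conjecture holds throughout the range of Lemma 2.6. Indeed $(I_X)_d=J_d^\perp$, so there $h^1(\mathcal I_X(d))=\rho=h^1(\mathcal I_Y(d))$, and the first bound is an equality.

The case $d=k+1$ must be excluded. The variety $O^3_{2,5,3}$ of cubic fourfolds containing a plane has $\delta=1$ by 3.4, although $h^0(\mathcal I_T(3))=0$ and $h^1(\mathcal I_X(3))=17<22=\ell-r_3$.
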